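\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rb}{\overline R}
\newcommand{\Rp}{R[\tfrac1p]}
\newcommand{\ub}{\underline b}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\pid}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Milnor $K$-theory of $p$-henselian rings\\ via products of principal units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
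We give a short proof of the theorem of L\"uders and Morrow which expresses the mod $p^r$ Milnor $K$-groups of a local, $p$-henselian, ind-smooth algebra over a complete discrete valuation ring in terms of \'etale cohomology. No syntomic cohomology is used. We filter the Milnor $K$-ring by products of principal units, and two identities in $K_2$ then bound its graded pieces by those of Bloch--Kato, uniformly in $p$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article concerns the mod $p$-power Milnor $K$-groups of smooth algebras over a $p$-adic discrete valuation ring. We give a shorter and more elementary proof of the following theorem of L\"uders and Morrow \cite[Thm.~0.1]{LM}:

\begin{theorem}\label{intro}
Let $R$ be a local, $p$-henselian, ind-smooth algebra over a complete discrete valuation ring $V$ of mixed characteristic $(0,p)$. If the residue field of $R$ is infinite then, for all $j,r\ge1$,
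\begin{enumerate}
\item $K_j^M(R)/p^r\to K_j^M(\Rp)/p^r$ is injective;
\item the Galois symbol $K_j^M(\Rp)/p^r\to H^j_\et(\Rp,\mu_{p^r}^{\otimes j})$ is bijective.
\end{enumerate}
\end{theorem}

We obtain it in both of the sharper forms found in \cite[Thms.~1.3 \& 1.7]{LM}. One allows sufficiently large finite residue fields (Theorem \ref{big}). The other describes improved Milnor $K$-theory for any residue field (Theorem \ref{main}). From these statements L\"uders and Morrow deduce a Nisnevich-local Gersten resolution and a comparison with syntomic cohomology; we do not revisit those deductions.

Their proof, the only one known to us, has two halves. When $V$ is absolutely unramified, they compare the unit filtration of $K_j^M(R)/p$ with the Bloch--Kato filtration on \'etale cohomology. This is delicate for $p=2$, where the filtration must be corrected and a $K_3$-relation of Suslin--Yarosh \cite{SY} is needed. They then reach ramified $V$ by left Kan extension, using syntomic cohomology \cite{BMS}, its rigidity \cite{AMMN}, and its comparison with $p$-adic \'etale Tate twists \cite{BM}. In \cite[Rem.~0.5]{LM} they suggest that some enlargement of the unit filtration might allow a direct comparison for ramified $V$. We carry out this suggestion, and it turns out that ramification makes the calculation easier.

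The idea is to make the filtration multiplicative by definition. If $\pi$ is a uniformiser and $u_i\equiv1$ mod $\pi^{m_i}$, we place $\{u_1,\dots,u_j\}$ in level $m_1+\dots+m_j$. The associated graded of $K_*^M(R)/p$ is then a ring generated in degree one, and the only relations we need come from $K_2$. Let $t$ be the class of $\{1-\pi\}$ in this ring. Multiplication by $t$ stands in for the missing symbol $\{\pi\}$, and $t^2=0$ as soon as $V$ is ramified. It follows that level $m$ is generated by the images of a single differential map $\rho_m$ and of $t\rho_{m-1}$. The relations of Bloch--Kato between these maps take a few lines to check. This occupies \S\ref{ss_relations}--\ref{ss_forms}.

The theorem for $r=1$ follows by comparing graded pieces, provided that $V$ is ramified and contains the $p^{\rm th}$ roots of unity. A Bockstein argument passes to $p^r$, and a tame base change removes the extra hypotheses. The results which we quote are all stated in \S\ref{ss_main}--\ref{ss_inputs}. They are also used in \cite{LM}, except that we need two of them for semi-local rather than local rings. Besides the syntomic theory and the $K_3$-relation, we dispense with Gabber's Gersten theorem for vanishing cycles and with any compatibility between norms in $K$-theory and in cohomology.

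\begin{remark}[Origins of the arguments]
The method of comparing graded pieces, the differential maps, and Lemma \ref{forms} are due to Bloch--Kato \cite[\S4--5]{BK}, who also treat the last step of Proposition \ref{cohomology} for fields. The method was applied to $K_j^M(R)$ itself, in the unramified case, by Kurihara \cite{Ku} and in \cite[\S2]{LM}. The use of Dennis--Stein symbols for this purpose comes from \cite{LM}, where the corrected filtration is observed to be the smallest multiplicative one \cite[Rem.~2.6]{LM}. Our reductions adapt \cite[Props.~1.9, 1.12, 1.13 \& Lem.~1.11]{LM}, the Bockstein argument going back to Tate. No result of \cite{LM} is assumed.
\end{remark}

\section{The main theorems and their reduction to a special case}

In this section we state the theorems, list the results which we quote, and reduce everything to Theorem \ref{special}, which is proved in Section \ref{s_special}.

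\subsection{Main theorems}\label{ss_main}

Throughout, $V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformiser $\pi$, residue field $k$, and absolute ramification index $e$. The letter $R$ denotes a $p$-henselian, ind-smooth $V$-algebra, and
\[\Rb:=R/\pi R,\qquad U^0:=R^\times,\qquad U^m:=1+\pi^mR\quad(m\ge1),\qquad H^j_r(R):=H^j_\et(\Rp,\mu_{p^r}^{\otimes j}).\]
The Milnor $K$-ring $K_*^M(A)$ of a ring $A$ is the tensor algebra on $A^\times$, modulo those tensors two of whose entries sum to $1$. We write $h_r$ for the Galois symbol $K_j^M(\Rp)\to H^j_r(R)$ and for its restriction to $K_j^M(R)$, and put $(a_1,\dots,a_j):=h_r\{a_1,\dots,a_j\}$. Differential forms are absolute, and groups of negative degree are zero. A tuple $b_1,\dots,b_q$ of units is abbreviated to $\ub$, and $\dlog\ub:=\dlog b_1\wedge\dots\wedge\dlog b_q$. We do not distinguish elements of $\Rb$ from lifts to $R$ when the choice is irrelevant.

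For local $A$, the improved Milnor $K$-group $\hat K_j^M(A)$ is a quotient of $K_j^M(A)$ which commutes with filtered colimits. The two groups agree if the residue field has more than $M_j$ elements, for certain constants $M_1\le M_2\le\cdots$; such a residue field is called \emph{big}. See \cite[Thm.~7, Prop.~10, Thm.~13]{Ke2}.

Let $\mathfrak i$ and $\mathfrak j$ be the inclusions of the special and generic fibres of $\Spec R$, and set $M^q_r:=\mathfrak i^*\mathrm R^q\mathfrak j_*\mu_{p^r}^{\otimes q}$. For $m\ge1$, let $U^mM_r^q$ be the subsheaf generated by symbols whose first entry is $\equiv1$ mod $\pi^m$. By Bloch--Kato \cite[Thm.~1.4]{BK} and passage to a filtered colimit, $M_r^q$ is generated by symbols and there is an isomorphism
\begin{equation}\label{gr0}
M_r^q/U^1M_r^q\cong W_r\Omega^q_{\log}\oplus W_r\Omega^{q-1}_{\log},\qquad (\ub)\mapsto(\dlog[\ub],0),\quad(\ub,\pi)\mapsto(0,\dlog[\ub])
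\end{equation}
of \'etale sheaves on $\Spec\Rb$. Taking sections gives a map $H^j_r(R)\to W_r\Omega^j_{\Rb,\log}\oplus W_r\Omega^{j-1}_{\Rb,\log}$. Its second component is Kato's residue map $\partial$, and we denote its kernel by $U^1H^j_r(R)$.

\begin{theorem}\label{main}
Suppose that $R$ is local, and let $j,r\ge1$. Then $h_r$ induces an exact sequence
\[0\longrightarrow\hat K_j^M(R)/p^r\longrightarrow H^j_r(R)\xrightarrow{\ \partial\ }W_r\Omega^{j-1}_{\Rb,\log}\longrightarrow0.\]
\end{theorem}

\begin{theorem}\label{big}
Let $j,r\ge1$ and suppose that $R$ is local with big residue field. Then $K_j^M(R)/p^r\to K_j^M(\Rp)/p^r$ is injective and $h_r:K_j^M(\Rp)/p^r\to H^j_r(R)$ is bijective.
\end{theorem}

Theorem \ref{big} contains Theorem \ref{intro}.

\subsection{Recollections}\label{ss_inputs}

Gabber's affine base change theorem \cite{Ga} states that a henselian pair has the same \'etale cohomology, with torsion coefficients, as its closed subscheme. It therefore provides a spectral sequence
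\begin{equation}\label{ss}
E_2^{s,q}=H^s_\et(\Rb,\mathfrak i^*\mathrm R^q\mathfrak j_*\Z/p)\Longrightarrow H^{s+q}_\et(\Rp,\Z/p).
\end{equation}
The rest of the filtration on $M_1^q$ is described by \cite[Corol.~1.4.1]{BK}, up to harmless signs, as follows. The field $k$ need not be perfect; see also \cite[\S4]{SS}.

\begin{theorem}[Bloch--Kato]\label{BK}
Put $n:=pe/(p-1)$. Then $U^mM_1^q=0$ for $m\ge n$. For $1\le m<n$, consider the maps from $\Omega^{q-1}$ and $\Omega^{q-2}$ to $U^mM_1^q/U^{m+1}M_1^q$ given respectively by
\begin{equation}\label{rules}
a\dlog\ub\mapsto(1-\pi^ma,\ub),\qquad\qquad a\dlog\ub\mapsto(1-\pi^ma,\pi,\ub).
\end{equation}
If $p\nmid m$, the first is an isomorphism. If $p\mid m$, together they induce an isomorphism from $\Omega^{q-1}/\ker d\oplus\Omega^{q-2}/\ker d$.
\end{theorem}

\begin{theorem}[Bloch--Kato--Gabber, Kerz]\label{BKG}
\leavevmode
\begin{enumerate}
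\item If $A$ is a local, ind-smooth $\mathbb F_p$-algebra, then $\dlog:\hat K_j^M(A)/p^r\to W_r\Omega^j_{A,\log}$ is bijective. Moreover, the map $\underline p:W_{r-1}\Omega^j_{A,\log}\to W_r\Omega^j_{A,\log}$ induced by multiplication by $p$ is injective.
\item If $A$ is a semi-local ring of a smooth connected variety over an infinite field of characteristic $p$, then $\dlog:K_j^M(A)/p\to\Omega^j_{A,\log}$ is bijective.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) see \cite[Thm.~5.1]{Mo} and \cite[I.3.4]{Il}. In case (ii), the Gersten complex
\[0\to K_j^M(A)\to K_j^M(\Frac A)\to\textstyle\bigoplus_{\operatorname{ht}\mathfrak p=1}K_{j-1}^M(k(\mathfrak p))\to\cdots\]
is exact, by \cite[Thm.~6.1]{Ke1} at the first place, \cite{EM,KM} at the second, and \cite[Thm.~6.1]{Ro} elsewhere. Its terms have no $p$-torsion \cite{Iz}, so it stays exact mod $p$. Thus $K_j^M(A)/p$ is the group of classes in $K_j^M(\Frac A)/p=\Omega^j_{\Frac A,\log}$ whose residues vanish. This group contains $\Omega^j_{A,\log}$, by (i) for the rings $A_{\mathfrak p}$.
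\end{proof}

\begin{theorem}[Norm maps]\label{norm}
Let $A$ be a regular local ring and $B=A[X]/g$, where $g$ is monic and irreducible. In each of the following cases there is a norm map whose composite with restriction is multiplication by $\deg g$:
\begin{enumerate}
\item $\hat K_j^M(B)\to\hat K_j^M(A)$, if $B$ is local \cite[Prop.~C.1]{Da};
\item $K_j^M(B)\to K_j^M(A)$, if $B$ is \'etale over $A$ and $A$ has infinite residue field \cite[\S5]{Ke1}.
\end{enumerate}
\end{theorem}

Finally, let $A$ be semi-local with infinite residue fields. Then $K_2^M(A)=K_2(A)$ by van der Kallen \cite[\S8]{vdK}. Hence $\{a,-a\}=0$, the ring $K_*^M(A)$ is graded commutative, and $K_2^M(A)$ contains the Dennis--Stein symbols $\pid{x,y}$, defined when $1-xy$ is a unit. With the signs of \cite[III.5.11]{We}, they satisfy
\begin{align*}
\text{(D1)}\quad&\pid{x,y}=-\pid{y,x},&\text{(D2)}\quad&\pid{x,y}+\pid{x,z}=\pid{x,y+z-xyz},\\
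\text{(D3)}\quad&\pid{x,yz}=\pid{xy,z}+\pid{xz,y},&\text{(D4)}\quad&\pid{x,b}=\{1-xb,b\}\quad\text{for }b\in A^\times.
\end{align*}

\begin{lemma}\label{basic}
Suppose that $R$ is local, or semi-local with infinite residue fields.
\begin{enumerate}
\item $R$ is additively generated by units, and $U^1$ is generated by the elements $1-\pi a$ with $a\in R^\times$. For $u\in U^1$, the symbol $\{u,\pi\}\in K_2^M(\Rp)$ comes from $K_2^M(R)$.
\item $K_*^M(\Rb)$ is the quotient of $K_*^M(R)$ by the ideal generated by the $\{u\}$ with $u\in U^1$.
\item If $R$ is local, then $K_*^M(\Rp)$ is graded commutative and its elements have the form $x+y\{\pi\}$ with $x,y\in K_*^M(R)$.
\item If the residue fields are infinite, then $\delta(1-\pi a):=\pid{a,\pi}$ defines a homomorphism $\delta:U^1\to K_2^M(R)$, and $\delta(u)$ maps to $\{u,\pi\}$ in $K_2^M(\Rp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): If $a$ is not a unit, choose a unit $b$ such that $a+b$ is a unit, and use $(1-\pi a)(1-\pi b)=1-\pi(a+b-\pi ab)$. If $a$ is a unit, the Steinberg relation gives $\{1-\pi a,\pi\}=-\{1-\pi a,a\}$.

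(ii): We have $\Rb^\times=R^\times/U^1$, and two units summing to $1$ lift to two units summing to $1$.

(iii): As $\Rb$ is a domain, $\Rp^\times=R^\times\times\pi^\Z$. This group is generated by $P:=\{\pi^mb:m\ge1,\ b\in R^\times\}$. For $x\in P$, both $1-x$ and $1-x^{-1}$ are units of $\Rp$, so $\{x,-x\}=\{x,1-x\}+\{x^{-1},1-x^{-1}\}=0$. Applying this to $x$, $y$ and $xy$ gives $\{x,y\}=-\{y,x\}$ for $x,y\in P$. It also gives $\{\pi,\pi\}=\{-1,\pi\}$, and the claims follow.

(iv): Additivity is (D1) and (D2). The last claim may be checked on the generators in (i), where $\delta(1-\pi a)=-\{1-\pi a,a\}$ by (D1) and (D4).
\end{proof}

\subsection{Reduction to the ramified, mod $p$ case}

Let $\zeta$ be a primitive $p^{\rm th}$ root of unity. Here is the special case to be proved in Section \ref{s_special}:

\begin{theorem}\label{special}
Assume that $\zeta\in V$, that $e\ge2$, and that $R$ is additively generated by units; let $j\ge0$.
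\begin{enumerate}
\item Let $\Gamma\subseteq R^\times$ be a subset such that $\dlog\Gamma$ generates the $\Rb$-module $\Omega^1_{\Rb}$. Then $U^1H^j_1(R)$ is generated by the classes $(u,\ub)$ and $(u,\pi,\ub)$ with $u\in U^1$ and $b_i\in\Gamma$.
\item If $\Rb$ is a semi-local ring of a smooth connected variety over an infinite field, then $h_1:K_j^M(R)/p\to H^j_1(R)$ is injective.
\end{enumerate}
\end{theorem}

We assume this for the rest of the section. One base change will serve for all reductions. For general $V$, choose $\varpi$ with $\varpi^{p^2-1}=\pi$, and let $V'$ be the ring of integers of the field generated by $\varpi$ and $\zeta$ over $\Frac V$. Recall that $\mathbb Q_p(\zeta)=\mathbb Q_p((-p)^{1/(p-1)})$. Since the valuation of $p$ in $V[\varpi]$ is divisible by $p-1$, the extension $V[\varpi]\subseteq V'$ is \'etale of degree dividing $p-1$. Thus $V'$ has degree prime to $p$ over $V$, has uniformiser $\varpi$, and satisfies the hypotheses on $V$ in Theorem \ref{special}.

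We will also use the long exact sequence
\begin{equation}\label{les}
H^{j-1}_\et(\Rp,\mu_p^{\otimes j})\xrightarrow{\ \beta\ }H^j_{r-1}(R)\xrightarrow{\ \iota\ }H^j_r(R)\longrightarrow H^j_1(R),
\end{equation}
in which $\iota h_{r-1}(z)=h_r(pz)$.

\begin{proposition}\label{surj}
If $R$ is local, then every $\alpha\in H^j_r(R)$ equals $h_r(x+y\{\pi\})$ for some $x\in K_j^M(R)$ and $y\in K_{j-1}^M(R)$. If $\partial\alpha=0$, one may take $y=0$.
\end{proposition}
\begin{proof}
First let $r=1$. By (\ref{gr0}) and Theorem \ref{BKG}(i), it suffices to show that $U^1H^j_1(R)\subseteq h_1(K_j^M(R))$. Set $R':=R\otimes_VV'$. Its special fibre $R'/\varpi R'$ is obtained from $\Rb$ by a finite separable extension of $k$. So $R'$ is additively generated by units, and Theorem \ref{special}(i) applies to it with $\Gamma=R^\times$.

A class $\alpha\in U^1H^j_1(R)$ restricts into $U^1H^j_1(R')$, since restriction preserves the symbols generating $U^1M^j_1$. As $(\varpi)=-(\pi)$ mod $p$, its restriction is a sum of classes $(u,\ub)$ and $(u,\pi,\ub)$ with $u\in1+\varpi R'$ and $b_i\in R^\times$. Now apply corestriction and the projection formula in \'etale cohomology. We find that $[V':V]\,\alpha$ is a sum of classes $(Nu,\ub)$ and $(Nu,\pi,\ub)$. Here $Nu\in U^1$, because $u-1$ is nilpotent mod $\pi$ and $\Rb$ is reduced. These classes come from $K_j^M(R)$ by Lemma \ref{basic}(i), as required.

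For $r>1$, apply the case $r=1$ to the image of $\alpha$ in $H^j_1(R)$. After subtracting symbols of the permitted kind, we may assume that $\alpha=\iota(\alpha')$. By induction $\alpha'=h_{r-1}(z)$ with $z=x+y\{\pi\}$, and then $\alpha=h_r(pz)$. Moreover $\partial\alpha=\underline p\,\partial\alpha'$. So $\partial\alpha=0$ forces $\partial\alpha'=0$, in which case we may take $y=0$.
\end{proof}

\begin{proposition}\label{bockstein}
Under the hypotheses of Theorem \ref{special}(ii), $h_r:K_j^M(R)/p^r\to H^j_r(R)$ is injective for all $j,r\ge1$.
\end{proposition}
\begin{proof}
We use induction on $r$. Let $r>1$ and suppose that $h_r(x)=0$. By the case $r=1$ we have $x=py$ for some $y\in K_j^M(R)$. By (\ref{les}), $h_{r-1}(y)=\beta(\zeta\cup\alpha)$ for some $\alpha\in H^{j-1}_1(R)$. Theorems \ref{BKG}(ii) and \ref{special}(i) show that $\alpha=h_1(z)$, where $z=z_0+\{\pi\}z_1$ with $z_0,z_1\in K_*^M(R)$.

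Cup product with $h_r(z)$ maps the sequence (\ref{les}) of weight one to that of weight $j$, up to sign. In weight one, $\beta(\zeta)$ is the Kummer class of $\zeta$. Hence, by Lemma \ref{basic}(iv),
\[h_{r-1}(y)=\pm h_{r-1}(\{\zeta\}z)=\pm h_{r-1}(y'),\qquad y':=\{\zeta\}z_0+\delta(\zeta)z_1\in K_j^M(R).\]
By induction $y\mp y'$ is divisible by $p^{r-1}$. But $py'=0$, since $\zeta^p=1$ and $\delta$ is a homomorphism. So $x=p(y\mp y')$ is divisible by $p^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\partial$ is surjective by Theorem \ref{BKG}(i), and its kernel is $h_r(K_j^M(R))$ by Proposition \ref{surj}. It remains to show that the maps from $K_j^M(R)$ to $\hat K_j^M(R)/p^r$ and to $H^j_r(R)$ have the same kernel. This statement passes to filtered colimits, so we may assume that $R$ is the $p$-henselisation of a local ring of a smooth $V$-scheme. We construct three extensions $R\subseteq R_1\subseteq R_2\subseteq S$.

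If $k$ is infinite, put $R_1:=R$. Otherwise, choose a prime $\ell\ne p$ which does not divide the degree over $k$ of the algebraic closure of $k$ in the residue field of $R$. Let $V_i/V$ be unramified of degree $\ell^i$. The rings $R\otimes_VV_i$ are local, and we let $R_1$ be their union. It is $p$-henselian and ind-smooth over $V$. It is a regular local ring, because the strict henselisation of $R$ is faithfully flat over it. In both cases, $R_1/\pi R_1$ is a local ring of a smooth variety over an infinite field.

Next put $R_2:=R_1\otimes_VV[\varpi]$, which is again regular local. Finally let $S$ be a connected component of $R_2\otimes_{V[\varpi]}V'$. It is finite \'etale of degree $<p$ over $R_2$, and monogenic because $R_2$ has infinite residue field. As $S$ is $p$-henselian, its special fibre is connected. So Proposition \ref{bockstein} applies to the $V'$-algebra $S$.

All the finite steps have degree prime to $p$. Theorem \ref{norm} and Proposition \ref{bockstein} therefore give injections
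\[\hat K_j^M(R)/p^r\hookrightarrow K_j^M(R_1)/p^r\hookrightarrow K_j^M(R_2)/p^r\hookrightarrow K_j^M(S)/p^r\hookrightarrow H^j_r(S),\]
while corestriction shows that $H^j_r(R)\to H^j_r(S)$ is injective. Both kernels in question thus equal the kernel of $K_j^M(R)\to H^j_r(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
The first claim follows from Theorem \ref{main}, and $h_r$ is surjective by Proposition \ref{surj}. Let $z\in K_j^M(\Rp)$ satisfy $h_r(z)=0$, and write $z=x+y\{\pi\}$ as in Lemma \ref{basic}(iii). Since $\partial h_r(z)=0$, Theorem \ref{BKG}(i) shows that $y$ vanishes in $K_{j-1}^M(\Rb)/p^r$. By Lemma \ref{basic}(i)--(iii), $z$ is then congruent mod $p^r$ to an element coming from $K_j^M(R)$. That element is divisible by $p^r$, by Theorem \ref{main}.
\end{proof}

\section{The ramified, mod $p$ case}\label{s_special}

We now prove Theorem \ref{special}, whose hypotheses on $V$ and $R$ are in force throughout. The number $n=pe/(p-1)$ is an integer divisible by $p$, and $\lambda:=1-\zeta=c\pi^{n/p}$ for some $c\in V^\times$.

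We first record the standard facts about $p^{\rm th}$ powers. If $m=ps$ and $0<m<n$, then $e+s>m$, so
\begin{equation}\label{low}
(1-\pi^sa)^p\equiv1-\pi^ma^p\pmod{\pi^{m+1}}.
\end{equation}
At level $n$ we have
\begin{equation}\label{top}
(1-\lambda X)^p=1-\pi^nc^p\varphi(X),\qquad\text{where }\varphi\in V[X]\text{ and }\varphi\equiv X^p-X\pmod\pi.
\end{equation}
Indeed, the binomial theorem shows that $\varphi$ is integral and congruent to $X^p+\epsilon X$ for some $\epsilon$, and $\varphi(1)=0$ determines $\epsilon$. Since $R$ is $p$-henselian, $\varphi(X)=a$ has a solution whenever $a\in\pi R$. Hence
\begin{equation}\label{high}
U^{n+1}\subseteq(U^1)^p.
\end{equation}

\begin{definition}
For $1\le m\le n$, set
\[E^m_j:=\begin{cases}\Omega^{j-1}_{\Rb}&\text{if }p\nmid m,\\[2pt]\Omega^{j-1}_{\Rb}/Z^{j-1}_m\oplus\Omega^{j-2}_{\Rb}/Z^{j-2}_m&\text{if }p\mid m.\end{cases}\]
Here $Z^q_m$ is generated by the exact forms together with the forms $a^p\dlog\ub$ if $m<n$, or the forms $c^p(a^p-a)\dlog\ub$ if $m=n$. For $m<n$ it is the group of closed forms, by the Cartier isomorphism.
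\end{definition}

We will show that the $E^m_j$ surject onto the graded pieces of $K_j^M(R)/p$, and that they are the graded pieces of $H^j_1(R)$.

\subsection{The product filtration and its relations}\label{ss_relations}

In this subsection and the next, $R$ is semi-local with infinite residue fields.

\begin{definition}
Let $F^m\subseteq K_*^M(R)/p$ be the subgroup generated by the symbols $\{u_1,\dots,u_j\}$ with $u_i\in U^{m_i}$ and $m_1+\dots+m_j\ge m$. Put $G^m:=F^m/F^{m+1}$, and let $G^m_j$ be its part of degree $j$.
\end{definition}

Clearly $F^mF^l\subseteq F^{m+l}$. So $G:=\bigoplus_mG^m$ is a ring, graded commutative with respect to $j$, and $G^0=K_*^M(\Rb)/p$ by Lemma \ref{basic}(ii). The filtration is finite in each degree: by (\ref{high}), $F^m$ vanishes in degree $j$ once $m>jn$. Note also that
\begin{equation}\label{minus}
\{-1\}\in F^2.
\end{equation}
Indeed, $\{-1\}$ is zero mod $p$ if $p$ is odd, and $-1\in U^e$ if $p=2$. This is the only use of the hypothesis $e\ge2$.

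All relations in $G$ will come from the following two identities.

\begin{lemma}\label{identities}
Let $m,l\ge1$.
\begin{enumerate}
\item If $x\in\pi^mR$ and $y\in\pi^lR$, then $\pid{x,y}\equiv-\{1-x,1-y\}$ mod $F^{m+l+1}$.
\item If $x\in R$ and $b\in R^\times$, then $\pid{x,\pi^lb}=\{1-x\pi^lb,b\}+l\,\delta(1-x\pi^lb)$.
\end{enumerate}
Moreover, $\delta(U^m)\subseteq F^m$.
\end{lemma}
\begin{proof}
(i): Put $w:=-(1-y)/(1-x)$, so that $y=1+w-xw$. Since $\pid{x,1}=0$, relations (D2) and (D4) give
\[\pid{x,y}=\pid{x,w}=\Big\{\frac{1-xy}{1-x},w\Big\}=\{1-xy,w\}-\{1-x,1-y\},\]
where the last step uses $\{1-x,-(1-x)^{-1}\}=0$. Finally, $\{w\}\in F^1$ by (\ref{minus}).

(ii): Apply (D3) $l$ times, removing one factor $\pi$ from the second entry each time, and then apply (D4).

The last assertion follows from (i) if $m\ge2$. For $m=1$, use the generators of Lemma \ref{basic}(i), for which $\delta(1-\pi a)=-\{1-\pi a,a\}$.
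\end{proof}

For $m\ge1$ we have $U^m/U^{m+1}\cong\Rb$, so there are \emph{additive} maps
\[f_m:\Rb\to G^m_1,\quad a\mapsto\{1-\pi^ma\},\qquad\qquad g_m:\Rb\to G^m_2,\quad a\mapsto\delta(1-\pi^ma).\]
By definition, $G$ is generated as a ring by $G^0$ and the elements $f_m(a)$. Set $t:=f_1(1)$.

\begin{lemma}\label{relations}
The following hold in $G$, for $m,l\ge1$, $a\in\Rb$ and $b\in\Rb^\times$:
\begin{enumerate}
\item $f_1(a)^2=0$, and in particular $t^2=0$;
\item $g_{m+1}(a)=tf_m(a)$;
\item $f_m(b)\{b\}=-m\,g_m(b)$;
\item $f_m(a)f_l(b)=-f_{m+l}(ab)\{b\}-l\,g_{m+l}(ab)$;
\item $t\,g_m(a)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in U^1$ we have $\{u,u\}=\{u,-1\}\in F^3$ by (\ref{minus}), which is (i). Part (ii) is Lemma \ref{identities}(i) for $\pid{\pi^ma,\pi}$. Part (iii) is Lemma \ref{identities}(ii) for $\pid{1,\pi^mb}=0$. Part (iv) compares the two expressions which that lemma gives for $\pid{\pi^ma,\pi^lb}$.

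For $m\ge2$, part (v) follows from (i) and (ii). For $m=1$, parts (i) and (iii) show that $g_1(1)=0$ and that $f_1(b)g_1(b)=0$ for every unit $b$. If $a$ and $a+1$ are both units, then
\[0=f_1(a+1)\,g_1(a+1)=(f_1(a)+t)\,g_1(a)=t\,g_1(a).\]
Such elements $a$ generate $\Rb$ additively, because the residue fields are infinite.
\end{proof}

\subsection{Differential forms and the graded pieces}\label{ss_forms}

We need the usual presentation of differential forms (cf.\ \cite[Lem.~4.2]{BK}), whose proof we include.

\begin{lemma}\label{forms}
Let $A$ be a ring additively generated by units. Let $N\subseteq A\otimes_\Z A^\times$ be the group of sums $\sum_i\nu_ia_i\otimes a_i$, where $\nu_i\in\Z$, $a_i\in A^\times$ and $\sum_i\nu_ia_i=0$. Then $a\otimes\ub\mapsto a\dlog\ub$ identifies $\Omega^q_A$ with the quotient of $A\otimes_\Z\bigwedge^qA^\times$ by $N\wedge\bigwedge^{q-1}A^\times$.
\end{lemma}
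\begin{proof}
For such a sum and a unit $b$, we have $\sum_i\nu_iba_i\otimes a_i=\sum_i\nu_iba_i\otimes ba_i$. So $N$ is an $A$-submodule. The rule $a\mapsto a\otimes a$ on units extends to an additive map $A\to(A\otimes A^\times)/N$, and this map is a derivation. It provides the inverse when $q=1$. Now take exterior powers.
\end{proof}

\begin{proposition}\label{upper}
For $1\le m\le n$ there is a surjection $E^m_j\to G^m_j$, given on the first summand and (when present) the second by
\[a\dlog\ub\mapsto f_m(a)\{\ub\},\qquad\qquad a\dlog\ub\mapsto g_m(a)\{\ub\}.\]
Moreover, $F^{n+1}=0$.
\end{proposition}
\begin{proof}
\emph{The maps.} In $G^0$ we have $\{b,b\}=\{b,-1\}=0$. Also, $b\mapsto f_m(b)\{b\}$ is the restriction to units of an additive map, by Lemma \ref{relations}(iii). So Lemma \ref{forms} gives, for every $m\ge1$, a homomorphism
\[\rho_m:\Omega^*_{\Rb}\to G^m,\qquad a\dlog\ub\mapsto f_m(a)\{\ub\}.\]
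For $m\ge2$ put $\sigma_m:=t\rho_{m-1}$. By Lemma \ref{relations}(ii), it sends $a\dlog\ub$ to $g_m(a)\{\ub\}$.

\emph{Generation.} Let $P^m$ be the image of $\rho_m$. Parts (ii) and (iv) of Lemma \ref{relations} show that $P^mP^l\subseteq P^{m+l}+tP^{m+l-1}$. Now $G^m$ is spanned by the products $P^{m_1}\cdots P^{m_s}$ with $\sum m_i=m$. By induction on $s$ we get $G^1=P^1$ and $G^m=P^m+tG^{m-1}$ for $m\ge2$. Since $t^2=0$, it follows that
\[G^m=P^m+tP^{m-1}=\operatorname{Im}\rho_m+\operatorname{Im}\sigma_m\qquad(m\ge2).\]

\emph{Exact forms.} Lemma \ref{relations}(iii) says that $\rho_m(da\wedge\dlog\ub)=-m\,g_m(a)\{\ub\}$ when $a$ is a unit. By additivity this holds for all $a$. Together with Lemma \ref{relations}(v), it gives
\[\rho_m\circ d=-m\,\sigma_m,\qquad\sigma_m\circ d=0\qquad(m\ge2).\]
So $\rho_m$ alone is surjective if $p\nmid m$, while both $\rho_m$ and $\sigma_m$ kill exact forms if $p\mid m$.

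\emph{$p^{th}$ powers.} The maps $u\mapsto\{u\}$ and $\delta$ are homomorphisms on $U^1$, and we are working mod $p$. Hence $f_m(a)=0$ and $g_m(a)=0$ whenever $1-\pi^ma\in(U^1)^pU^{m+1}$. By (\ref{low}) and (\ref{top}), $\rho_m$ and $\sigma_m$ therefore kill the remaining generators of $Z_m^*$ when $p\mid m$ and $m\le n$. By (\ref{high}), they vanish when $m>n$. Thus $G^m=0$ for $m>n$, and $F^{n+1}=0$ because the filtration is finite in each degree.
\end{proof}

\subsection{Comparison with \'etale cohomology and proof of Theorem \ref{special}}

The next proposition needs no assumption on residue fields. We abbreviate $H:=H^j_1(R)$, and recall that $U^1H$ was defined in \S\ref{ss_main}.

\begin{proposition}\label{cohomology}
There is a filtration $U^1H\supseteq\dots\supseteq U^nH\supseteq U^{n+1}H=0$ with the following properties for $1\le m\le n$: every symbol with first entry in $U^m$ belongs to $U^mH$, and the rules (\ref{rules}) define an isomorphism $E^m_j\cong U^mH/U^{m+1}H$.
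\end{proposition}
\begin{proof}
Use $\zeta$ to identify $\mu_p$ with $\Z/p$, and write $M^q:=M^q_1$. The \'etale sheaves $\Omega^q$, $\Omega^q/d\Omega^{q-1}$ and $\Omega^q/\ker d$ on $\Spec\Rb$ are quasi-coherent when functions act through Frobenius. So they have the expected global sections and no higher cohomology. By Theorem \ref{BK}, the sheaves $U^mM^q$ for $m\ge1$ have no higher cohomology either. Now use (\ref{gr0}) and the standard exact sequence
\begin{equation}\label{cartier}
0\longrightarrow\Omega^q_{\log}\longrightarrow\Omega^q\xrightarrow{\ C^{-1}-1\ }\Omega^q/d\Omega^{q-1}\longrightarrow0.
\end{equation}
They show that $H^s_\et(\Rb,M^q)=0$ for $s\ge2$, and that
\begin{equation}\label{H1}
H^1_\et(\Rb,M^{j-1})\cong H^1_\et(\Rb,\Omega^{j-1}_{\log})\oplus H^1_\et(\Rb,\Omega^{j-2}_{\log}).
\end{equation}
The spectral sequence (\ref{ss}) therefore reduces to
\[0\longrightarrow H^1_\et(\Rb,M^{j-1})\longrightarrow H\longrightarrow H^0_\et(\Rb,M^j)\longrightarrow0.\]
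For $1\le m\le n$, let $U^mH$ be the preimage of $H^0_\et(\Rb,U^mM^j)$. It contains the required symbols. For $m<n$, the asserted isomorphism is obtained by taking global sections in Theorem \ref{BK}.

It remains to describe $U^nH=H^1_\et(\Rb,M^{j-1})$. For $a\in R$, let $\chi_a\in H^1_\et(\Rb,\Z/p)$ be the class of the Artin--Schreier torsor $X^p-X=a$. Multiplication by $\dlog\ub$ maps the Artin--Schreier sequence to (\ref{cartier}). So the boundary map of (\ref{cartier}) sends $a\dlog\ub$ to $\chi_a\cup\dlog\ub$. Multiplication by $c^p$ preserves exact forms, so we obtain an isomorphism
\begin{equation}\label{nu}
\Omega^q_{\Rb}/Z^q_n\cong H^1_\et(\Rb,\Omega^q_{\log}),\qquad c^pa\dlog\ub\mapsto\chi_a\cup\dlog\ub.
\end{equation}

On the other hand, by (\ref{top}), the equation $\varphi(X)=a$ and the automorphism $X\mapsto1+\zeta X$ define a $\Z/p$-torsor over $R$. Its special fibre has class $\chi_a$. The substitution $Y=1-\lambda X$ identifies its generic fibre with the Kummer torsor $Y^p=1-\pi^nc^pa$. Cup product with the class of this torsor acts on the spectral sequence (\ref{ss}). Hence, for any $\alpha\in H^{j-1}_1(R)$, the class $(1-\pi^nc^pa)\cup\alpha$ is the element $\chi_a\cup\alpha$ of $H^1_\et(\Rb,M^{j-1})$, up to a universal sign.

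Take $\alpha=(\ub)$ and $\alpha=(\pi,\ub)$. We see that, up to a sign on each summand, the rules (\ref{rules}) for $m=n$ give exactly the isomorphism $E^n_j\cong U^nH$ obtained from (\ref{H1}) and (\ref{nu}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
(i): Each summand of $E^m_j$ is generated by forms $a\dlog\ub$ with $b_i\in\Gamma$. So the claim follows from Proposition \ref{cohomology}.

(ii): Here $R$ is semi-local with infinite residue fields. By Proposition \ref{upper} and descending induction on $m\ge1$, the group $F^m$ is generated by the elements $\{u,\ub\}$ and $\delta(u)\{\ub\}$ with $u\in U^m$. By Lemma \ref{basic}(iv), $h_1$ sends these to $(u,\ub)$ and $(u,\pi,\ub)$. So $h_1$ maps the degree $j$ part of $F^m$ into $U^mH$ for $1\le m\le n$. As $F^{n+1}=0$, it suffices to check injectivity on graded pieces.

In level $0$, the composite
\[G^0_j=K_j^M(\Rb)/p\longrightarrow H/U^1H\subseteq\Omega^j_{\Rb,\log}\oplus\Omega^{j-1}_{\Rb,\log}\]
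is $(\dlog,0)$, which is injective by Theorem \ref{BKG}(ii). In level $1\le m\le n$, the composite
\[E^m_j\longrightarrow G^m_j\xrightarrow{\ h_1\ }U^mH/U^{m+1}H\]
is the isomorphism of Proposition \ref{cohomology}. The first arrow is surjective by Proposition \ref{upper}, so the second is injective.
\end{proof}

\end{document}
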